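# A conservative globally hyperbolic regularization of Grad's moment system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Fan and Li regularized Grad's moment system so that it is Galilean invariant and globally hyperbolic, at the cost of the conservation form. In every dimension and at every order $M\ge3$ we construct a regularization that keeps the conservation form. It changes only the unclosed fluxes, is Galilean invariant, and has a strictly convex entropy on the whole realizable set, where it is therefore symmetric hyperbolic. Its linearization at Maxwellians can be made arbitrarily close to Grad's, and is then stable. We also prove that in dimension at least two, a global strictly convex entropy rules out exact agreement with Grad's linearization.

## 1. Known results

Let $D$ be the dimension and $M\ge3$ the order. Grad's moment system [1] is in conservation form but is not globally hyperbolic.

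Cai, Fan and Li [2, Theorem 3] modified its equations of order $M$. Their system (HME) is Galilean invariant and is hyperbolic whenever the density $\rho$ and temperature $\theta$ are positive. Its speeds in direction $n$ are $u\cdot n+C\sqrt\theta$, where $u$ is the mean velocity and $C$ runs over the zeros of the Hermite polynomials $He_1,\dots,He_{M+1}$. The modified equations are not conservation laws, so the jump conditions involve a choice of path [2, §5.3].

The main related results are the following.

* **Extensions of HME.** The method extends to general moment spaces [3, 4], and HME is linearly stable at equilibrium [5]. These systems are in general not conservative. The same is true of the recent multidimensional closures in [6].
* **Entropy closures.** Levermore's closure [7] is conservative, Galilean invariant and symmetric hyperbolic where it is defined. It does not exist for odd $M$. For even $M\ge4$ it misses realizable states, and Maxwellians lie on the boundary of its domain (Junk [8]). The $\varphi$-divergence closures [9, 10] avoid this by fixing a background Maxwellian, which selects a rest frame. The regularization in [11] relaxes the moment constraints, which alters the lower-order fluxes.
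* **Orthogonal-polynomial closures.** For $D=1$ and even $M$, the HyQMOM closure of Fox and Laurent [12] is conservative, Galilean invariant and hyperbolic at all realizable states [13, 14]. For $D=1$ and odd $M\ge5$, the 2026 paper [15] reports that global hyperbolicity has not been proved for any closure. Multidimensional extensions are pursued in [16].

To my knowledge, no conservative, Galilean invariant closure has been proved hyperbolic at all realizable states for any $D\ge2$, $M\ge3$, or for $D=1$ and odd $M\ge5$. Theorem 1 covers all these cases and also provides a convex entropy.

## 2. New results

Let $P_M$ be the space of real polynomials in $v\in\mathbb R^D$ of degree at most $M$. Write $p_j$ for the homogeneous part of degree $j$ of $p$.

A *moment space of order $M$* is a subspace $V\subset P_M$ that

* is spanned by homogeneous polynomials;
* is invariant under all motions $g(v)=Rv+c$, with $R\in O(D)$ and $c\in\mathbb R^D$;
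* contains $|v|^M$ if $M$ is even, and all $|v|^{M-1}v_i$ if $M$ is odd.

The case in [2] is $V=P_M$. The usual spaces with 13, 14, 21, 26 and 45 moments also qualify. Since $V$ is closed under differentiation, it contains all radial polynomials of degree at most $M$. It also contains $N=\operatorname{span}\{1,v_1,\dots,v_D,|v|^2\}$ and each $v_iN$.

A state is a linear functional $U\in V^*$; a density $f$ has the state $U(p)=\int pf\,dv$. The *realizable set* is the open convex cone
$$\mathcal R=\{U\in V^*:\ U(p)>0\ \text{ for all } p\in V \text{ with } p\ge0,\ p\neq0\}.$$
It contains the state of every nonzero density $f\ge0$ with finite moments of order $M$. Put $(g_*U)(p)=U(p\circ g)$.

We consider systems
$$\partial_tU+\sum_{i=1}^D\partial_{x_i}F_i(U)=Q(U),\tag{1}$$
where $Q$ is the collision term. Write $F=(F_1,\dots,F_D)$, $A_i=F_i'$ and $A_n=\sum n_iA_i$. A *strictly convex entropy* is a function $\eta$ with positive definite Hessian for which there are functions $q_i$ with $q_i'=\eta'A_i$.

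**Theorem 1.** Let $D\ge1$, and let $V$ be a moment space of order $M\ge3$. For all parameters $\kappa\ge D+2$ and $\varepsilon>0$, formulas (3)–(4) below define real-analytic fluxes $F_i:\mathcal R\to V^*$ with the following properties.

**(a) Exact lower equations.** $F_i(U)(p)=U(v_ip)$ whenever $p$ and $v_ip$ lie in $V$.

**(b) Galilean invariance.** For every motion $g(v)=Rv+c$,
$$F(g_*U)(p)=R\,F(U)(p\circ g)+c\,U(p\circ g).$$

**(c) Entropy and global hyperbolicity.** There is a real-analytic strictly convex entropy $\eta$ on $\mathcal R$, and each $\eta''A_i$ is symmetric. Hence $A_n(U)$ is diagonalizable over $\mathbb R$ for all $n$ and all $U\in\mathcal R$. The difference $\eta(g_*U)-\eta(U)$ is linear in $U$, and it is zero if $M$ is even.

**(d) Maxwellians.** At the state of a Maxwellian $f$, we have $F_i(U)(p)=\int v_ipf\,dv$ for all $p\in V$ if $M$ is even. If $M$ is odd, this holds for $\deg p<M$.

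**(e) Positivity.** Suppose that $M$ is odd or $(D-3)M\le2D$; this covers every $M$ when $D\le3$. Then for each $U\in\mathcal R$ there is a density $f_U>0$ with $U(p)=\int pf_U$ and $F_i(U)(p)=\int v_ipf_U$ for all $p\in V$.

In particular, shocks obey the classical Rankine–Hugoniot conditions, and $\eta$ supplies an entropy condition for them.

For Grad's 13 moments, the closure is
$$f_U=\big(\varepsilon|v|^4+|v|^2\,a\cdot v+v\cdot Cv+b\cdot v+c\big)^{-\kappa},$$
with $a,C,b,c$ determined by $U$. It is symmetric hyperbolic for every positive density, every positive definite pressure tensor and every heat flux.

To compare with Grad's system at a Maxwellian $(\rho,u,\theta)$, we *normalize*: we use $(v-u)/\sqrt\theta$ as the velocity and divide by $\rho$. The Maxwellian becomes the standard Gaussian $\mathcal M$. We identify $V^*$ with $V$ through $\langle p,q\rangle=\int pq\,\mathcal M$.

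Grad's ansatz has tangent space $\mathcal MV$ at $\mathcal M$. Its Jacobians there are therefore the symmetric operators
$$X_ip=\Pi_V(v_ip),$$
where $\Pi_V$ is the orthogonal projection onto $V$. HME has the same linearization, because the coefficients of its correction terms vanish at Maxwellians.

**Theorem 2.** Let $\delta>0$, and let $\Theta\subset(0,\infty)^2$ be compact. Suppose $\kappa\ge\kappa_0(V,\delta)$ and $\varepsilon\le\varepsilon_0(V,\delta,\kappa,\Theta)$. Then the following hold, in normalized variables, at every Maxwellian with $(\rho,\theta)\in\Theta$ and $u\in\mathbb R^D$.

**(a)** For $|n|=1$, the flux, the Jacobian $A_n$ and its ordered eigenvalues differ from Grad's by at most $\delta$. The $A_i$ have a common symmetrizer $S$ with $\|S-I\|\le\delta$. In particular, for $V=P_M$ the unnormalized speeds are within $\delta\sqrt\theta$ of those of HME.

**(b)** Let $-L$ be the linearization of $Q$, where $L$ is symmetric and nonnegative with kernel $N$. If $\delta\le\delta_0(V,L)$, the Fourier modes of the linearized system satisfy
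$$|\hat w(t,\xi)|\le C\exp\Big(-\frac{c\,|\xi|^2\,t}{1+|\xi|^2}\Big)|\hat w(0,\xi)|,\qquad c>0 .$$

The hypothesis on $L$ holds for the BGK operator and for Grad's projection of the Boltzmann operator.

HME has two features that our system lacks: it has exactly Grad's linearization, and it is hyperbolic also at non-realizable states. The next theorem shows that a convex entropy is incompatible with the first and, at even order, with the second.

**Theorem 3.** Let $D\ge2$, $M\ge3$ and $V=P_M$. Consider $C^2$ fluxes and entropies.

**(a)** Let $\Omega\subset V^*$ be open and convex and contain all Maxwellian states with $\rho=\theta=1$. If the Jacobians of (1) equal Grad's at these states, then (1) has no strictly convex entropy on $\Omega$.

**(b)** Let $M$ be even. No system on $\{\rho>0,\theta>0\}$ with properties (a) and (b) of Theorem 1 has a strictly convex entropy that is invariant under motions up to affine functions.

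Section 6 gives a parameter-free, scale-invariant variant for even $M$ when $D\le2$, and for $M=4,6,8$ when $D=3$.

**Scope.** As in Levermore's method, evaluating the flux requires a finite-dimensional convex minimization. The function $\eta$ is an entropy for the transport part of (1). It is not Boltzmann's entropy, and no H-theorem for $Q$ is claimed. For odd $M$, I do not know whether the domain $\mathcal R$ can be enlarged in general.

**Sources of the ideas.** Generating a symmetric system from potentials goes back to Godunov [17], and underlies [7]. Freezing a multiplier, as we do for odd $M$, is related to the principal subsystems of Boillat and Ruggeri [18]. Power-law ansätze appear in [9, 19]. For even $M$ we add a barrier acting on the leading form of the multiplier, together with a matching flux term. The two barriers are known functions: one was studied by Lasserre [20], and the other is a power of the Koszul–Vinberg characteristic function [21].

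## 3. Construction and proof of Theorem 1

### 3.1 A barrier for even order

Let $M$ be even. Let $\mathcal H$ be the space of all forms of degree $M$, and let $\mathcal C\subset\mathcal H$ be the open cone of forms that are positive away from $0$.

**Lemma 4.** There is a real-analytic convex function $B:\mathcal C\to(0,\infty)$ such that:

1. $B(a\circ\Lambda)=|\det\Lambda|^{-1}B(a)$ for all $\Lambda\in GL_D(\mathbb R)$;
2. $B'(a)[b]\le0$ for every nonnegative $b\in\mathcal H$;
3. $-B'(a)[\,|v|^M]\to\infty$ as $a$ tends to a point of $\partial\mathcal C$.

If $(D-3)M\le2D$, one can take $B(a)=\int e^{-a(v)}dv$. In that case we always make this choice.

*Proof.* For $B=\int e^{-a}$, only property 3 is not immediate. Polar coordinates give
$$-B'(a)[\,|v|^M]=c\int_{S^{D-1}}a(\omega)^{-1-D/M}d\omega,\qquad c>0.$$
A boundary form is nonnegative and vanishes at some $\omega_0\in S^{D-1}$, so it is $O(|\omega-\omega_0|^2)$. For such a form the integral is infinite when $2+2D/M\ge D-1$, that is, when $(D-3)M\le2D$. Fatou's lemma gives property 3.

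In general, let $m=\dim\mathcal H$. The dual cone $\mathcal C^*\subset\mathcal H^*$ has nonempty interior, because $\overline{\mathcal C}$ contains no line. Put
$$\chi(a)=\int_{\mathcal C^*}e^{-y(a)}dy,\qquad B=\chi^{D/(mM)}.$$
On $\mathcal C^*$ we have $y(a)\ge c|y|$, locally uniformly in $a\in\mathcal C$. So $\chi$ is finite, positive and analytic. Hölder's inequality shows that $\log\chi$ is convex, and hence $B$ is convex. Property 2 is clear.

The map $a\mapsto a\circ\Lambda$ preserves $\mathcal C$ and has determinant $(\det\Lambda)^{mM/D}$. A change of variables in $\chi$ gives property 1.

Let $a\in\partial\mathcal C$ vanish at $\omega_0$, and let $y_0\in\mathcal C^*$ be evaluation at $\omega_0$. Take a ball inside $\mathcal C^*$ and add the ray $\mathbb R_+y_0$. The resulting subset of $\mathcal C^*$ has infinite volume, and $y(a)$ is bounded on it. Thus $\chi(a)=\infty$, and by Fatou's lemma $B\to\infty$ at $a$.

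By property 1, $B$ is homogeneous of degree $-D/M$. So if $a\le C|v|^M$, property 2 gives
$$-C\,B'(a)[\,|v|^M]\ge-B'(a)[a]=\tfrac DM B(a).$$
This proves property 3. ∎

Differentiating property 1 at $\Lambda=I$ gives
$$B'(a)[v_i\partial_ja]=-\delta_{ij}B(a).\tag{2}$$
This identity makes the barrier compatible with Galilean invariance.

### 3.2 The closure

For odd $M$, put $d=M+1$ and $\psi_*=\varepsilon|v|^{M+1}$, and **omit every term containing $B$** in what follows. For even $M$, put $d=M$ and $\psi_*=0$. Define
$$\Psi=\{\psi\in\psi_*+V:\ \psi\ge c(1+|v|)^d\text{ for some }c>0\}.$$
This is a nonempty open convex subset of $\psi_*+V$. It consists of the everywhere positive $\psi$ whose part $\psi_d$ is positive away from $0$.

On $\Psi$ define the potentials
$$H(\psi)=\int\frac{\psi^{1-\kappa}}{\kappa-1}dv+\varepsilon B(\psi_M),\qquad 
J_i(\psi)=\int\frac{v_i\,\psi^{1-\kappa}}{\kappa-1}dv+\varepsilon B'(\psi_M)[v_i\psi_{M-1}].$$
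The integrals converge because $d(\kappa-1)>D+1$. Every sufficiently small $p\in V\otimes\mathbb C$ satisfies $|p|\le\psi/2$ on $\mathbb R^D$. Hence the potentials are analytic and can be differentiated under the integral sign.

Set $U=-H'(\psi)$ and $F_i=-J_i'(\psi)$. For $p\in V$ this reads
$$U(p)=\int p\,\psi^{-\kappa}dv-\varepsilon B'(\psi_M)[p_M],\tag{3}$$
$$F_i(p)=\int v_ip\,\psi^{-\kappa}dv-\varepsilon B'(\psi_M)[v_ip_{M-1}]-\varepsilon B''(\psi_M)[p_M,\,v_i\psi_{M-1}].\tag{4}$$

Let $K=H''$ and $K_i=J_i''$. These forms are symmetric, and $K$ is positive definite because
$$K(p,p)=\kappa\int p^2\psi^{-\kappa-1}dv+\varepsilon B''(\psi_M)[p_M,p_M].$$

**Proposition 5.** The map $\psi\mapsto U$ is an analytic diffeomorphism of $\Psi$ onto $\mathcal R$.

*Proof.* Since $K>0$ and $\Psi$ is convex, the map is an injective local diffeomorphism. Its image lies in $\mathcal R$ by (3) and Lemma 4(2). As $\mathcal R$ is connected, it suffices to show that the image is closed in $\mathcal R$. Suppose that $\psi^j\in\Psi$ have states $U^j\to U\in\mathcal R$.

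*The sequence is bounded.* Fix $\phi\in\Psi$. Since $H$ is convex and positive,
$$U^j(\psi^j-\phi)\le H(\phi)-H(\psi^j)\le H(\phi).$$
Suppose the sequence is unbounded. Along a subsequence, $\|\psi^j-\phi\|\to\infty$ and $(\psi^j-\phi)/\|\psi^j-\phi\|$ converges to a nonzero $p\in V$. Then $p\ge0$ and $U(p)\le0$, which contradicts $U\in\mathcal R$.

So along a subsequence $\psi^j\to\psi\in\psi_*+V$, with $\psi\ge0$.

*The limit has no zero.* By Fatou's lemma, $\int\psi^{-\kappa}\le U(1)<\infty$. Near a zero $v_0$ we would have $\psi\le C|v-v_0|^2$. This is impossible because $2\kappa\ge D$.

*The leading form is positive.* For odd $M$ it equals $\psi_*$. For even $M$, (3) gives
$$-\varepsilon B'(\psi^j_M)[\,|v|^M]\le U^j(|v|^M).$$
The right side is bounded, so $\psi_M\in\mathcal C$ by Lemma 4(3).

Therefore $\psi\in\Psi$, and by continuity its state is $U$. ∎

Thus (4) defines analytic functions $F_i(U)$ on all of $\mathcal R$. The polynomial $\psi$ is the unique minimizer of $H(\psi)+U(\psi-\psi_*)$ on $\Psi$.

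### 3.3 Verification of the properties

**(a)** If $v_ip\in V$, then $p_M=0$ and $(v_ip)_M=v_ip_{M-1}$. So (4) is (3) evaluated at $v_ip$.

**(b)** First, $\psi\mapsto\psi\circ g^{-1}$ preserves $\Psi$. This is clear for even $M$. For odd $M$ we need
$$|v-c|^{M+1}-|v|^{M+1}\in V.$$
This polynomial vanishes at $c=0$. Its derivative in $c_i$ is a multiple of $|v-c|^{M-1}(v_i-c_i)$, which lies in $V$. So the inclusion holds.

Next we claim that
$$H(\psi\circ g^{-1})=H(\psi),\qquad J(\psi\circ g^{-1})=RJ(\psi)+cH(\psi).\tag{5}$$
For the integral terms this is a change of variables. For the barrier terms with $c=0$ it follows from Lemma 4(1). A translation leaves $\psi_M$ unchanged and replaces $\psi_{M-1}$ by $\psi_{M-1}-c\cdot\nabla\psi_M$. By (2), the barrier term of $J_i$ then increases by
$$-\varepsilon\sum_jc_jB'(\psi_M)[v_i\partial_j\psi_M]=\varepsilon c_iB(\psi_M).$$
This proves (5).

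Differentiate (5) in the direction $p\circ g$. The first identity shows that $\psi\circ g^{-1}$ has state $g_*U$. The second then gives (b).

**(c)** Define
$$\eta=-U(\psi-\psi_*)-H(\psi),\qquad q_i=-F_i(\psi-\psi_*)-J_i(\psi).$$
Since $H'=-U$ and $J_i'=-F_i$, the terms containing $d\psi$ cancel:
$$d\eta=-(dU)(\psi-\psi_*),\qquad dq_i=-(dF_i)(\psi-\psi_*).$$
Thus $\eta'=\psi_*-\psi$ and $q_i'=\eta'A_i$.

From $dU=-K\,d\psi$ and $dF_i=-K_i\,d\psi$ we get
$$\eta''=K^{-1}>0,\qquad A_i=K_iK^{-1}.\tag{6}$$
Hence $\eta''A_i$ is symmetric. With $K_n=\sum n_iK_i$, the matrix $A_n$ is similar to the symmetric matrix $K^{-1/2}K_nK^{-1/2}$.

Finally, (5) gives $\eta(g_*U)=\eta(U)+U(\psi_*\circ g-\psi_*)$.

**(d)** By (b) we may take $u=0$. Then $U$ is $O(D)$-invariant, so $\psi$ is radial by uniqueness. In particular $\psi_{M-1}=0$ when $M$ is even. For both parities, therefore, $F_i(p)=\Phi_0(v_ip)$, where
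$$\Phi_0(q)=\int q\,\psi^{-\kappa}dv-\varepsilon B'(\psi_M)[q_M],\qquad q\in P_{M+1}.$$
Both $\Phi_0$ and $q\mapsto\int qf$ are $O(D)$-invariant, and they agree on $V$. So they agree on every $q$ whose $O(D)$-average lies in $V$. This includes all of $P_M$, and all of $P_{M+1}$ if $M$ is even.

**(e)** For odd $M$, take $f_U=\psi^{-\kappa}$.

For even $M$ and $B=\int e^{-a}$, formulas (3) and (4) read $U(p)=\Phi(p)$ and $F_i(p)=\Phi(v_ip)$, where
$$\Phi(q)=\int q\,\psi^{-\kappa}dv+\varepsilon\int\big(q_M-q_{M+1}\psi_{M-1}\big)e^{-\psi_M}dv,\qquad q\in P_{M+1}.$$
A nonzero nonnegative $q\in P_{M+1}$ has $q_{M+1}=0$ and $q_M\ge0$, so $\Phi(q)>0$. Thus $\Phi$ lies in the realizable set of the odd-order space $P_{M+1}$. Proposition 5, applied to that space, represents $\Phi$ by a positive density. ∎

## 4. Proof of Theorem 2

### 4.1 Approximating the Gaussian

Let $k=\lfloor M/2\rfloor\ge1$. Write $\mathcal M=e^{-s}$, where $s=\frac12|v|^2+\frac D2\log2\pi>0$. The space $V_{\rm rad}$ of radial elements of $V$ has basis $1,s,\dots,s^k$. In the next lemma, $\|\cdot\|$ is the Euclidean norm of the coefficients in this basis.

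**Lemma 6.** For all large $\kappa$ there is $\phi_\kappa\in V_{\rm rad}$, with all $k+1$ coefficients positive, such that
$$\int p\,\phi_\kappa^{-\kappa}=\int p\,\mathcal M\qquad\text{for all }p\in V_{\rm rad}.$$
For every polynomial $q$, both $\int q\,\phi_\kappa^{-\kappa}$ and $\int q\,\phi_\kappa^{-\kappa-1}$ tend to $\int q\,\mathcal M$ as $\kappa\to\infty$.

*Proof.* Put $\tau=1/\kappa$ and $T(x)=\sum_{j=0}^kx^j/j!$. Consider
$$\phi^b=T(\tau s)+\tau b,\qquad b\in V_{\rm rad},\quad\|b\|\le\tau^{k-1/2}.$$
The coefficient of $s^j$ in $\phi^b$ is at least $\tau^j/j!-\tau^{k+1/2}$. So for small $\tau$ all coefficients are positive, and $\phi^b\ge(1-\tau)(1+\tau s/2)$. Hence, for each fixed $m\ge2$ and all large $\kappa$,
$$(\phi^b)^{-\kappa},\ (\phi^b)^{-\kappa-1}\ \le\ 8\Big(1+\frac s{2m}\Big)^{-m}.\tag{7}$$
At each point both functions tend to $e^{-s}$, uniformly in $b$. By (7), all their polynomial moments tend to those of $\mathcal M$, uniformly in $b$.

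It remains to find a critical point of
$$\Gamma(b)=\frac1{1-\tau}\int(\phi^b)^{1-\kappa}+\int b\,\mathcal M$$
in the ball. Indeed,
$$\Gamma'(b)[p]=\int p\,\big(\mathcal M-(\phi^b)^{-\kappa}\big),\qquad \Gamma''(b)[p,p]=\int p^2(\phi^b)^{-\kappa-1}.$$
By the convergence just proved, $\Gamma''\ge c>0$ on the ball, with $c$ independent of large $\kappa$.

Put $y=T(\tau s)e^{-\tau s}\in(0,1]$. Then
$$1-y=\int_0^{\tau s}\frac{x^ke^{-x}}{k!}dx\le(\tau s)^{k+1}.$$
Using $1-y^\kappa\le\kappa(1-y)$, we obtain
$$0\le T(\tau s)^{-\kappa}-e^{-s}=T(\tau s)^{-\kappa}(1-y^\kappa)\le\tau^ks^{k+1}T(\tau s)^{-\kappa}.$$
With (7) this gives $\|\Gamma'(0)\|\le C\tau^k$. On the boundary of the ball, therefore,
$$\Gamma'(b)[b]\ge c\tau^{2k-1}-C\tau^{2k-1/2}>0$$
for small $\tau$. So $\Gamma$ attains its minimum at an interior point $b$. Take $\phi_\kappa=\phi^b$. ∎

### 4.2 Proof of part (a)

Put $\alpha=\rho\theta^{-D/2}$ and substitute $\psi(v)=\alpha^{-1/\kappa}\tilde\psi((v-u)/\sqrt\theta)$. By (5) and Lemma 4(1), the normalized system is the same construction with $\varepsilon$ replaced by
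$$\tilde\varepsilon=\varepsilon\,\alpha^{1/\kappa}\theta^{(M+1)/2}\quad(M\text{ odd}),\qquad 
\tilde\varepsilon=\varepsilon\,\alpha^{(1+D/M)/\kappa-1}\quad(M\text{ even}).$$
For fixed $\kappa$, we have $\tilde\varepsilon\to0$ uniformly on $\Theta$ as $\varepsilon\to0$. It therefore suffices to treat the state of $\mathcal M$, letting first $\varepsilon\to0$ and then $\kappa\to\infty$.

Fix $\kappa\ge D+2M+2$ large enough for Lemma 6. For $\phi\in V_{\rm rad}$ near $\phi_\kappa$ and $\varepsilon\ge0$, put $\psi=\psi_*+\phi$. These polynomials satisfy a uniform bound $\psi\ge c(1+|v|^2)$. For even $M$, the form $\psi_M$ also stays in a compact subset of $\mathcal C$. By dominated convergence, the expressions for $U,F_i,K,K_i$ are continuous in $(\phi,\varepsilon)$, including at $\varepsilon=0$.

Consider the equations $U(p)=\int p\mathcal M$ for $p\in V_{\rm rad}$. They hold at $(\phi_\kappa,0)$. Their derivative in $\phi$ is the negative definite form $-K|_{V_{\rm rad}}$. The implicit function theorem, with $\varepsilon$ as a continuous parameter, gives solutions $\phi(\varepsilon)\to\phi_\kappa$ as $\varepsilon\to0$.

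Both sides of the equations are $O(D)$-invariant functionals, so they agree on all of $V$. Hence $\psi_*+\phi(\varepsilon)$ is the polynomial that Proposition 5 assigns to the state of $\mathcal M$.

As $\varepsilon\to0$, therefore,
$$F_i(p)\to\int v_ip\,\phi_\kappa^{-\kappa},\qquad
\frac{K(p,q)}\kappa\to\int pq\,\phi_\kappa^{-\kappa-1},\qquad
\frac{K_i(p,q)}\kappa\to\int v_ipq\,\phi_\kappa^{-\kappa-1}.$$
By Lemma 6, as $\kappa\to\infty$ these limits tend to $\int v_ip\mathcal M$, $\langle p,q\rangle$ and $\langle X_ip,q\rangle$ respectively.

By (6), $A_n\to X_n$, and the symmetrizer $S=\kappa K^{-1}$ tends to $I$. The symmetric matrices $K^{-1/2}K_nK^{-1/2}$ also tend to $X_n$. Weyl's inequality then gives convergence of the ordered eigenvalues. All limits are uniform in $|n|=1$. ∎

### 4.3 Proof of part (b)

We use the following theorem of Shizuta and Kawashima [22, Theorem 1.1]. Let $X_i$ and $L\ge0$ be real symmetric matrices, and suppose that no eigenvector of any $X_n$, $|n|=1$, lies in $\ker L$. Then there are real skew-symmetric matrices $Z_n$, depending smoothly on $n$, such that the symmetric part of $Z_nX_n+L$ is positive definite.

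The hypothesis holds here. If $p\in N$, then $X_np=(n\cdot v)p$, and this is a scalar multiple of $p$ only if $p=0$. By compactness, the symmetric part of $Z_nX_n+L$ is at least $2c_0I$ for some $c_0>0$.

Write $\xi=rn$ with $r=|\xi|$. A Fourier mode solves
$$\dot w=-\mathrm i rA_nw-Lw.$$
Let $w^\perp$ be the component of $w$ orthogonal to $N$. Then $\langle Lw,w\rangle\ge\ell|w^\perp|^2$ for some $\ell>0$. Put $\beta=r^2/(1+r^2)$. All constants below depend only on $V$ and $L$. Assume $\delta\le\min(\ell,\frac12)$ and $\delta\|Z_n\|\le c_0$.

*The cross term.* Let $G=\frac r{1+r^2}\langle-\mathrm iZ_nw,w\rangle$, which is real. Then
$$\dot G=-2\beta\operatorname{Re}\langle Z_nA_nw,w\rangle+\frac{2r}{1+r^2}\operatorname{Re}\langle\mathrm iZ_nLw,w\rangle.$$
We have $\operatorname{Re}\langle Z_nA_nw,w\rangle\ge c_0|w|^2-C|w^\perp|^2$. The last term of $\dot G$ is at most $C\sqrt\beta\,|w||w^\perp|$. Hence
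$$\dot G\le-c_0\beta|w|^2+C_1|w^\perp|^2.$$

*Low frequencies.* For $r\le1$ put $E=|w|^2$. Since $v_iN\subset V$, Theorem 1(a) shows that the range of $A_n-X_n$ is orthogonal to $N$. So
$$\dot E\le-2\ell|w^\perp|^2+2\delta r|w||w^\perp|\le-\ell|w^\perp|^2+2\delta\beta|w|^2.$$

*High frequencies.* For $r>1$ put $E=\langle Sw,w\rangle$. Since $SA_n$ is symmetric and $\beta\ge\frac12$,
$$\dot E=-2\operatorname{Re}\langle SLw,w\rangle\le-2\ell|w^\perp|^2+4\delta\|L\|\beta|w|^2.$$

In both cases $\dot E\le-\ell|w^\perp|^2+C_2\delta\beta|w|^2$. Choose $0<\mu\le\ell/C_1$ so small that $E+\mu G$ is comparable to $|w|^2$. If $\delta\le\mu c_0/(2C_2)$, then
$$\frac d{dt}(E+\mu G)\le-\tfrac12\mu c_0\beta|w|^2.$$
Gronwall's inequality completes the proof. ∎

## 5. Proof of Theorem 3

Throughout this section $V=P_M$ and $D\ge2$. Differentiating $q_i'=\eta'A_i$ shows that $\eta''A_i$ is symmetric for any entropy.

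**Lemma 7.** If a linear map $S:P_M\to P_M$ commutes with every $X_i$, then there is $\lambda\in\mathbb R$ with $Sv_i=\lambda v_i$ for all $i$.

*Proof.* Write $p\in P_M$ as $\bar p+h$, with $\bar p\in P_{M-1}$ and $h\perp P_{M-1}$. Note that $h_M=p_M$. The Hermite recurrence gives
$$X_ip=v_i\bar p+\partial_ih,\qquad [X_i,X_j]p=(v_i\partial_j-v_j\partial_i)h.\tag{8}$$

Fix $j\ne i$. Suppose that $q$ lies in the range of $X_i$ and that $[X_i,X_j]q=0$. By (8), $q_M$ is divisible by $v_i$ and is invariant under rotations of the $(v_i,v_j)$-plane. Every point can be rotated into $\{v_i=0\}$. Hence $q_M=0$.

Let $t_i=Sv_i=X_iS1$, and suppose that $t_i$ has degree $m\ge2$. Then
$$q=X_i^{M-m}t_i=v_i^{M-m}t_i$$
has degree $M$ and lies in the range of $X_i$. Also $q=S(v_i^{M-m+1})$, and $M-m+1<M$. So
$$[X_i,X_j]q=S[X_i,X_j]v_i^{M-m+1}=0.$$
This forces $q_M=0$, a contradiction.

Thus $\deg t_i\le1$ for all $i$. Then $v_jt_i=S(v_iv_j)=v_it_j$, which gives $t_i=\lambda v_i$ with a common $\lambda$. ∎

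**Proof of (a).** Suppose that $\eta$ is a strictly convex entropy on $\Omega$. Let $U_u$ be the state of $\mathcal M(v-u)$.

In the normalized variables at $U_u$, the Hessian $\eta''(U_u)$ is a symmetric operator $S$ for which each $SX_i$ is symmetric. So $S$ commutes with the $X_i$. The vector $\partial_{u_i}U_u$ corresponds to the polynomial $v_i-u_i$. Lemma 7 gives
$$\partial_{u_i}\big(\eta'(U_u)\big)=\lambda(u)(v_i-u_i).$$

It follows that $\eta'(U_u)-\eta'(U_0)=a(u)+b(u)\cdot v$, where $\partial_{u_i}b_j=\lambda\delta_{ij}$. Each $b_j$ depends only on $u_j$. So $\lambda=\partial_{u_j}b_j$ depends only on $u_j$, for every $j$. Since $D\ge2$, $\lambda$ is constant and $b=\lambda u$. Therefore
$$(U_u-U_0)\big(\eta'(U_u)-\eta'(U_0)\big)=\lambda|u|^2.\tag{9}$$

Choose $r_0,\gamma>0$ such that $\eta''\ge\gamma$ on the ball of radius $r_0$ about $U_0$. The segment from $U_0$ to $U_u$ lies in $\Omega$, and $\eta''>0$ along it. Integrating $\eta''$ along this segment shows that, for large $|u|$, the left side of (9) is at least
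$$\gamma r_0\|U_u-U_0\|\ge c|u|^M.$$
Since $M\ge3$, this contradicts (9). ∎

**Proof of (b).** Suppose that $\eta$ is such an entropy, and let $\iota(v)=-v$. Replacing $\eta$ by $\eta+\eta\circ\iota_*$, we may assume that $\eta$ is invariant under $\iota_*$.

The derivative of $\eta$ along translations in $v_2$ is $U(\partial_2\eta'(U))$. By hypothesis this is an affine function of $U$. It changes sign under $\iota_*$. Hence
$$U(\partial_2\eta'(U))=U(a)\tag{10}$$
for a fixed odd polynomial $a\in P_M$. Since $M$ is even, $\deg a<M$.

Fix $U$ and put $t=a-\partial_2\eta'(U)\in P_{M-1}$. Regard $K=(\eta'')^{-1}$ and $K_1=A_1K$ as symmetric bilinear forms on $P_M$. Differentiating (10) in the direction $K(p,\cdot)$ gives
$$K(t,p)=U(\partial_2p)\qquad\text{for all }p\in P_M.\tag{11}$$

Thus $K(t,\cdot)$ is the derivative of $g_*U$ along translations in $v_2$. Differentiating property (b) of Theorem 1 along these translations, and then using property (a), we get
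$$K_1(t,p)=F_1(U)(\partial_2p)=U(v_1\partial_2p).$$
Property (a) also gives $K_1(p,t)=K(p,v_1t)$. Take $p=v_1t$ and use the symmetry of $K_1$:
$$K(v_1t,v_1t)=U(v_1^2\,\partial_2t).$$

Now choose $U(p)=\frac12\big(p(e_2)+p(-e_2)\big)$, where $e_2$ is the second coordinate vector. This state has $\rho=1$ and $\theta=1/D$. The right side vanishes for it, so $t=0$. But (11) gives $K(t,v_2)=U(1)=1$, a contradiction. ∎

## 6. A closure without parameters

The parameter $\varepsilon$ introduces a scale. In the following cases, which include the 14-, 21-, 26- and 35-moment systems, no scale is needed.

**Theorem 8.** Let $M\ge4$ be even. Suppose that $D\le2$, or that $D=3$ and $M\le8$. Put $\sigma=(M+1)/(M-2)$. For every $U\in\mathcal R$ there is a unique $\psi\in\Psi$ with $U(p)=\int p\,\psi^{-\sigma}dv$ for all $p\in V$. The fluxes
$$F_i(U)(p)=\lim_{r\to\infty}\int_{|v|<r}v_ip\,\psi^{-\sigma}dv$$
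are real-analytic and have properties (a)–(e) of Theorem 1. The closure commutes with rescalings of density and of velocity.

*Proof.* Use the potentials of §3.2 with $\kappa=\sigma$ and $\varepsilon=0$, taking $J_i$ as a principal value. Three points in the earlier proof need to be checked again.

*Convergence.* Put $\gamma=M(\sigma-1)-D=\frac{3M}{M-2}-D>0$. The integrand of $H$ is $O(|v|^{-D-\gamma})$. Since $\psi(v)-\psi(-v)=O(|v|^{M-1})$, we also have
$$v_i\big(\psi(v)^{1-\sigma}-\psi(-v)^{1-\sigma}\big)=O(|v|^{-D-\gamma}).$$
Both bounds are uniform in a complex neighbourhood of $\psi$. So the integrals over $|v|<r$ converge locally uniformly as holomorphic functions of $\psi$. The potentials are therefore analytic, and differentiation commutes with the limit in $r$.

*Translations.* Moving the centre of the ball changes the domain of integration by a set of volume $O(r^{D-1})$. On that set the integrand of $J_i$ is $O(r^{1-D-\gamma})$. The error is $O(r^{-\gamma})$, so (5) still holds.

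*The limit in Proposition 5.* By Fatou's lemma, the limit $\psi\ge0$ satisfies
$$\int(1+|v|^M)\,\psi^{-\sigma}dv<\infty.\tag{12}$$
Our assumptions give $2\sigma\ge D$, so $\psi$ has no zero.

Suppose that $\psi_M(\omega)=0$ for a unit vector $\omega$. For $y\perp\omega$, the polynomial $t\mapsto\psi(t\omega+y)$ is nonnegative and has degree less than $M$. Its degree is therefore at most $M-2$. So $\psi(t\omega+y)\le Ct^{M-2}$ for $t\ge1$ and $|y|\le1$. The contribution of this tube to (12) is at least
$$c\int_1^\infty t^{M-\sigma(M-2)}dt=c\int_1^\infty\frac{dt}t=\infty,$$
a contradiction. Hence $\psi\in\Psi$.

The rest of Section 3 applies unchanged, with $\Phi(q)=\Phi_0(q)=\mathrm{p.v.}\!\int q\,\psi^{-\sigma}dv$. Finally, the family $\{\psi^{-\sigma}:\psi\in\Psi\}$ is preserved by $f(v)\mapsto\lambda f(\mu v)$ for $\lambda,\mu>0$. Uniqueness of $\psi$ then gives the scale invariance. ∎

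Theorem 2 is not asserted for this variant.
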